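\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lipc}{\sigma_{\mathrm{Lip}}}
\newcommand{\filt}{\mathscr{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[A short proof of Gaussian fluctuations in $d=2$]{A short proof of Gaussian
fluctuations for the nonlinear stochastic heat equation in dimension two}
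\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional stochastic heat equation with a Lipschitz
nonlinearity and a noise that is mollified at scale $\eps$ and weakened by
$(\log\eps^{-1})^{-1/2}$. Tao proved that its fluctuations have an
Edwards--Wilkinson limit, whose variance is determined by a forward-backward
SDE. We give a short proof of this theorem and of its functional version,
valid for $\beta\lipc<\sqrt{2\pi}$. The proof identifies the variance from
scratch and uses only classical stochastic calculus. The idea is to observe
the solution at a random space-time point. The forward-backward SDE then comes
from a translation of that point, and its uniqueness from a contraction in
$L^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\beta>0$, and let $\sigma:[0,\infty)\to[0,\infty)$ have Lipschitz constant
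$\lipc$ and satisfy $\sigma(0)=0$. We study the stochastic heat equation (SHE)
\begin{equation}\label{eq:she}
\partial_t u^\eps=\frac12\Delta u^\eps
+\frac{\beta}{\sqrt{\log\eps^{-1}}}\,\sigma(u^\eps)\,\dd W_{\phi^\eps},
\qquad u^\eps(0,\cdot)=1,
\end{equation}
on $[0,\infty)\times\R^2$. The noise $\dd W_{\phi^\eps}$ is the spatial
convolution of a space-time white noise $\dd W$ with
$\phi^\eps=\eps^{-2}\phi(\cdot/\eps)$, where $\phi\in C_c^\infty(\R^2)$ is a
probability density. Its spatial covariance is
\[
R^\eps=\eps^{-2}R(\cdot/\eps),\qquad R(x)=\int\phi(x+y)\phi(y)\,\dd y .
\]
Thus $R$ is an even, bounded, compactly supported probability density. With
$G_t(x)=(2\pi t)^{-1}e^{-|x|^2/(2t)}$, a solution of \eqref{eq:she} is a
predictable field satisfying the It\^o--Walsh equation
\begin{equation}\label{eq:mild}
u^\eps(t,x)=1+\frac{\beta}{\sqrt{\log\eps^{-1}}}\int_0^t\!\int
G_{t-s}(x-y)\,\sigma(u^\eps(s,y))\,\dd W_{\phi^\eps}(s,y).
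\end{equation}

The limit is described by the forward-backward stochastic differential equation
(FBSDE) of Dunlap and Gu \cite{DGu},
\begin{equation}\label{eq:fbsde}
\dd\Xi(q)=\frac{\beta}{2\sqrt\pi}\,
\big(\E[\sigma^2(\Xi(2))\mid\cG_q]\big)^{1/2}\,\dd B(q),
\quad q\in[0,2],\qquad \Xi(0)=1,
\end{equation}
where $B$ is a Brownian motion and $(\cG_q)$ is its augmented filtration. When
$\beta\lipc<\sqrt{2\pi}$ there is exactly one square-integrable solution,
denoted $\Xi_{1,2}$ in \cite{DGu,Tao}; this is reproved in
Lemma~\ref{le:fbsde}. Set
\[
\nu^2=\E\,\sigma^2(\Xi(2)),\qquad
X^{\eps,t}(g)=\sqrt{\log\eps^{-1}}\int[u^\eps(t,x)-1]\,g(x)\,\dd x .
\]

\begin{theorem}\label{thm:main}
Assume $\beta\lipc<\sqrt{2\pi}$. Let $T>0$, and let $g$ be a Schwartz function
on $\R^2$. As $\eps\to0$, the variable $X^{\eps,T}(g)$ converges in law to
$X^T(g)=\int U(T,x)g(x)\,\dd x$, where $U$ solves the Edwards--Wilkinson
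equation
\[
\partial_tU=\frac12\Delta U+\beta\nu\,\dd W,\qquad U(0,\cdot)=0 .
\]
That is, the limit is centered Gaussian with variance
$\beta^2\nu^2\int_0^T\|G_{T-s}*g\|_{L^2}^2\,\dd s$.
\end{theorem}

The same argument gives convergence as a process.

\begin{theorem}\label{thm:functional}
Under the same assumptions, $(X^{\eps,t}(g))_{t\in[0,T]}$ converges in law in
$C([0,T])$ to $(X^t(g))_{t\in[0,T]}$.
\end{theorem}

\subsection{Context}
For $\sigma(a)=a$, Caravenna, Sun and Zygouras \cite{CSZ} found the transition
at $\beta=\sqrt{2\pi}$ and proved the Edwards--Wilkinson limit below it. For
nonlinear $\sigma$, Dunlap and Gu \cite{DGu} showed that $u^\eps(t,x)$
converges in law to $\Xi(2)$. They switch off the noise on a sequence of time
intervals and approximate the solution by a Markov chain. Related FBSDEs arise
for noises with long-range correlations \cite{CD,DHL}.

Theorems~\ref{thm:main} and~\ref{thm:functional} are due to Tao \cite{Tao},
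under the condition $\beta\lipc<\sqrt{2\pi}/(2\sqrt6)$. That proof follows the
Malliavin--Stein approach of Gu and Li \cite{GL}. It needs fourth moments of
Malliavin derivatives, and it takes the pointwise limit and a regularity
estimate from \cite{DGu}.

The work closest to ours is that of Dunlap and Graham \cite{DGr2}. They obtain
Edwards--Wilkinson fluctuations in the whole $L^2$-subcritical regime from the
martingale central limit theorem, a tool used for the linear equation in
\cite{CNN,NN}. So the range of $\beta$ above is not new. Their result also
covers systems, bounded initial data and some nonlinearities with larger
Lipschitz constant, which we do not treat. Its key input is the concentration
of spatial averages of $\sigma^2(u^\eps)$, and they deduce this from the
multiscale renormalization analysis of \cite{DGr1}.

In both proofs, therefore, the constant $\nu$ comes from a separate and much
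longer study of the pointwise statistics. Our contribution is to remove that
dependence. We use no result of \cite{DGr1,DGr2,DGu,Tao}. We also need no
Malliavin calculus, no decoupling function, no spatial decorrelation estimate,
and no comparison between two solutions of the SHE. In exchange, we obtain no
rate of convergence, and we identify the pointwise statistics only after
averaging in time, which is all that the theorems require.

\subsubsection{The idea of the proof}
As in \cite{DGu,DGr1}, we attach to each point $z=(t,x)$ the martingale
$M^z(q)=\E[u^\eps(z)\mid\filt_{t-\eps^q}]$, $q\in[0,2]$, where $(\filt_t)$ is
the filtration of the noise. Its quadratic variation after time $q$ is
essentially an average of $\sigma^2(u^\eps(z-w))$ over small shifts $w$. These
shifts are too small to change $M^z$ before time $q$. If $z$ is random with a
density, they hardly change the law of $z$ either. We can therefore replace
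$z-w$ by $z$, and every limit $N$ of $M^z$ satisfies
\begin{equation}\label{eq:varid}
\E\big[(N(2)-N(q))^2\mid\cN_q\big]
=\frac{\beta^2}{4\pi}\,(2-q)\,\E\big[\sigma^2(N(2))\mid\cN_q\big],
\qquad q\in(0,2),
\end{equation}
where $(\cN_q)$ is the natural filtration of $N$. This identity forces $N(2)$
to have the law of $\Xi(2)$. The argument is unaffected if the probability
measure is tilted by a bounded function of the past, and this yields the
averaging needed for the central limit theorem.

Gaining translation invariance by averaging over a base point is an old device.
It underlies the Krylov--Bogolyubov argument and the one-block estimate of
\cite{GPV}. The triangle inequality behind our contraction is the one used in
\cite[Section~2]{DGu}. There it is applied to decoupling functions, and here to
the terminal value $\Xi(2)$.

\subsection{Organization of the paper}
Section~\ref{s:pre} contains the moment bounds and the characterization of the
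FBSDE by \eqref{eq:varid}. Theorem~\ref{thm:main} is proved in
Section~\ref{s:main}, and Theorem~\ref{thm:functional} in
Section~\ref{s:functional}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation and standard facts}
Fix $T>0$ and write
\[
u=u^\eps,\qquad \gamma^2=\frac{\beta^2}{\log\eps^{-1}},\qquad
c=\frac{\beta^2}{4\pi}.
\]
Our hypothesis is $2c\lipc^2<1$. We extend $\sigma$ by zero to $(-\infty,0)$,
which preserves its Lipschitz constant. The filtration $(\filt_t)$ is
augmented, and trivial for $t\le0$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.
Constants $C$ may depend on $\beta,\sigma,\phi,T$ and on fixed test functions,
but not on $\eps$, which is always taken small.

We use two standard results besides the basic rules of It\^o--Walsh calculus
\cite{KS,Walsh}.
\begin{itemize}
\item For fixed $\eps$, equation \eqref{eq:mild} has a unique solution with
$\sup_{[0,T]\times\R^2}\|u\|_p<\infty$ for every $p\ge2$ \cite{Dalang}.
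\item (Kolmogorov's criterion \cite[Chapter~2]{KS}.) Suppose that
$\|Z^\eps(0)\|_p\le C$ and $\|Z^\eps(q)-Z^\eps(q')\|_p^2\le C|q-q'|$ on a
compact interval, for some $p>2$. Then the processes $Z^\eps$ have continuous
versions, whose laws are tight for the uniform topology.
\end{itemize}

For a function $h$ on $\R^2$, put
\begin{align*}
[h]^2&=\min\big\{\|h\|_{L^2}^2,\ \|R\|_{L^\infty}\eps^{-2}\|h\|_{L^1}^2\big\},\\
V_s(h)&=\iint h(y)h(y')\,\sigma(u(s,y))\,\sigma(u(s,y'))\,R^\eps(y-y')
\,\dd y\,\dd y'.
\end{align*}
If $f=(f_s)$ is deterministic and $\int_0^T[f_s]^2\,\dd s<\infty$, then
\[
I_t(f)=\int_0^t\!\int f_s(y)\,\sigma(u(s,y))\,\dd W_{\phi^\eps}(s,y)
\]
is a continuous martingale with $\dd\langle I(f)\rangle_s=V_s(f_s)\,\dd s$. We
record that
\begin{equation}\label{eq:heat}
G_r^2=\frac{G_{r/2}}{4\pi r},\qquad
\|G_r\|_{L^2}^2=\frac1{4\pi r},\qquad
\|\nabla G_r\|_{L^2}^2=\frac1{4\pi r^2}.
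\end{equation}

\subsection{Moment bounds}
Fix once and for all $p\in(2,4)$ with $2c\lipc^2(p-1)<1$. Bounds like the next
one also appear in \cite{DGr1,Tao}. The martingale inequality in its proof goes
back to Zakai \cite{Zakai}.

\begin{lemma}\label{le:moment}
For $t\in[0,T]$ and $x\in\R^2$,
\[
\|u(t,x)\|_p\le C,\qquad \|V_t(h)\|_{p/2}\le C[h]^2,\qquad
\|I_t(f)\|_p^2\le C\int_0^t[f_s]^2\,\dd s .
\]
\end{lemma}

\begin{proof}
Let $m=\sup_{[0,T]\times\R^2}\|u\|_p^2$, which is finite. By the inequalities
of Minkowski, H\"older and Young,
\[
\|V_s(h)\|_{p/2}\le\lipc^2\,m\iint|h(y)h(y')|\,R^\eps(y-y')\,\dd y\,\dd y'
\le\lipc^2\,m\,[h]^2 .
\]
For $Z_t=a+I_t(f)$ with $a\in\R$, It\^o's formula and H\"older's inequality give
\[
\frac{\dd}{\dd t}\,\E|Z_t|^p=\frac{p(p-1)}2\,\E\big[|Z_t|^{p-2}V_t(f_t)\big]
\le\frac{p(p-1)}2\,\|Z_t\|_p^{p-2}\,\|V_t(f_t)\|_{p/2}.
\]
Integrating this differential inequality, we get
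\begin{equation}\label{eq:zakai}
\|a+I_t(f)\|_p^2\le a^2+(p-1)\lipc^2\,m\int_0^t[f_s]^2\,\dd s .
\end{equation}
Applied to \eqref{eq:mild}, it yields
$m\le1+(p-1)\lipc^2\,m\,\gamma^2\int_0^T[G_r]^2\,\dd r$. By \eqref{eq:heat},
\[
\gamma^2\int_0^T[G_r]^2\,\dd r
=\gamma^2\Big(\frac{\log\eps^{-2}}{4\pi}+O(1)\Big)\longrightarrow2c .
\]
The choice of $p$ now gives $m\le C$, and the other two bounds follow.
\end{proof}

The extra integrability will be used through the following form of H\"older's
inequality, in which $\kappa=2(p-2)/p\in(0,1)$:
\begin{equation}\label{eq:holder}
\E|AZ|\le\|A\|_\infty^{1-\kappa}\,\|A\|_2^{\kappa}\,\|Z\|_{p/2}.
\end{equation}

For $z=(t,x)\in[0,T]\times\R^2$ and $r>0$, define
\[
u_r(z)=\E[u(z)\mid\filt_{t-r}]
=1+\gamma\int_0^{(t-r)\vee0}\!\!\int
G_{t-s}(x-y)\,\sigma(u(s,y))\,\dd W_{\phi^\eps}(s,y).
\]

\begin{lemma}\label{le:increments}
For $0<r<r'$ and $z=(t,x)$, $z'=(t',x')$ in $[0,T]\times\R^2$,
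\begin{align}
\|u_r(z)-u_{r'}(z)\|_p^2&\le C\gamma^2\log(r'/r),\label{eq:scale}\\
\|u(z)-u_{\eps^2}(z)\|_p^2&\le C\gamma^2,\label{eq:end}\\
\|u_r(z)-u_r(z')\|_p^2&\le C\gamma^2\,\frac{|t-t'|+|x-x'|^2}{r}.\label{eq:shift}
\end{align}
\end{lemma}

\begin{proof}
Each difference has the form $\gamma I_T(f)$, so Lemma~\ref{le:moment} applies.
The first two bounds come from $[G_\tau]^2\le1/(4\pi\tau)$ and
$[G_\tau]^2\le C\eps^{-2}$, respectively. For the third, assume
$\delta=t-t'\ge0$ and put $\eta=x-x'$. The times $s\in(t'-r,t-r]$ contribute at
most $\delta/(4\pi r)$ to $\int\|f_s\|_{L^2}^2\,\dd s$. For $\tau=t'-s\ge r$,
\begin{align*}
\|f_s\|_{L^2}^2&=G_{2\tau+2\delta}(0)+G_{2\tau}(0)-2G_{2\tau+\delta}(\eta)\\
&\le\frac1{2\pi\tau}\Big(1-\frac{e^{-|\eta|^2/(4\tau)}}{1+\delta/(2\tau)}\Big)
\le\frac{\delta+|\eta|^2}{4\pi\tau^2}.
\end{align*}
Integration over $\tau\ge r$ gives \eqref{eq:shift}.
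\end{proof}

These bounds let us remove the mollifier from the quadratic variation.

\begin{lemma}\label{le:bracket}
For $s\in[0,T]$ and $h\in H^1(\R^2)$,
\[
\E\Big|V_s(h)-\int h(y)^2\sigma^2(u(s,y))\,\dd y\Big|
\le C\gamma^2\|h\|_{L^2}^2+C\eps^2\|\nabla h\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Put $F=h\,\sigma(u(s,\cdot))$. Since $R^\eps$ is an even probability density,
\[
\int F(y)^2\,\dd y-V_s(h)
=\frac12\iint(F(y)-F(y'))^2R^\eps(y-y')\,\dd y\,\dd y'.
\]
Only pairs with $|y-y'|\le C\eps$ contribute. For these, \eqref{eq:end} and
\eqref{eq:shift} with $r=\eps^2$ give $\|u(s,y)-u(s,y')\|_2\le C\gamma$, so that
\[
\E(F(y)-F(y'))^2\le C\gamma^2h(y)^2+C(h(y)-h(y'))^2 .
\]
Now integrate, using $\|h(\cdot+\eta)-h\|_{L^2}\le|\eta|\,\|\nabla h\|_{L^2}$.
\end{proof}

\subsection{The forward-backward SDE}

\begin{lemma}\label{le:fbsde}
Equation \eqref{eq:fbsde} has a unique square-integrable solution $\Xi$. If $N$
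is a continuous square-integrable martingale on $[0,2]$ that starts at $1$ and
satisfies \eqref{eq:varid}, then $N(2)$ has the law of $\Xi(2)$.
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion with respect to a filtration $(\cH_q)$ that
satisfies the usual conditions. On $L^2(\cH_2)$ define
\[
\cT\xi=1+\int_0^2\big(c\,\E[\sigma^2(\xi)\mid\cH_q]\big)^{1/2}\,\dd B(q).
\]
By the It\^o isometry and the triangle inequality for conditional $L^2$ norms,
\[
\E|\cT\xi-\cT\xi'|^2\le c\int_0^2\E|\sigma(\xi)-\sigma(\xi')|^2\,\dd q
\le2c\lipc^2\,\E|\xi-\xi'|^2 .
\]
Hence $\cT$ has a unique fixed point, namely $\lim_n\cT^n1$. For $\cH=\cG$ this
is the first assertion. Moreover, the fixed point is $\Xi(2)$ for every choice
of $\cH$. Indeed, the increments of $B$ after time $q$ are independent of
$\cH_q$. So $\E[\sigma^2(\xi)\mid\cH_q]=\E[\sigma^2(\xi)\mid\cG_q]$ for
$\xi\in L^2(\cG_2)$, and the iterates $\cT^n1$ do not depend on $\cH$.

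Given $N$, let $(\cH_q)$ be the usual augmentation of $(\cN_q)$, and let $Y$ be
the right-continuous version of $Y(q)=\E[\sigma^2(N(2))\mid\cH_q]$. Condition
\eqref{eq:varid} at time $q'>q$ on $\cH_q$, and let $q'\downarrow q$. As $N$ is
continuous in $L^2$, we obtain
\[
\E[N(2)^2-N(q)^2\mid\cH_q]=c(2-q)Y(q)
=\E\Big[c\int_q^2Y(b)\,\dd b\Bigm|\cH_q\Big].
\]
This says that $\langle N\rangle_q=c\int_0^qY(b)\,\dd b$. Enlarge the space and
the filtration by an independent Brownian motion $\widetilde B$, which does not
change $Y$. By L\'evy's theorem,
\[
\dd B=\1_{\{Y>0\}}(cY)^{-1/2}\,\dd N+\1_{\{Y=0\}}\,\dd\widetilde B
\]
defines a Brownian motion, and $\dd N=(cY)^{1/2}\,\dd B$. Thus $N(2)$ is a fixed
point of $\cT$, and so it equals $\Xi(2)$ for this $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

The main step is the following averaging statement.

\begin{proposition}\label{pr:average}
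Let $0\le t_0<T$ and $\psi\in L^1((t_0,T)\times\R^2)$. Let $\Theta=\Theta^\eps$
be complex $\filt_{t_0}$-measurable random variables, bounded uniformly in
$\eps$. Then
\[
\int\psi(z)\,\E\big[\Theta\,\big(\sigma^2(u(z))-\nu^2\big)\big]\,\dd z
\longrightarrow0\qquad\text{as }\eps\to0 .
\]
\end{proposition}

We first deduce the theorem from it, in a form that will also serve in
Section~\ref{s:functional}.

\begin{lemma}\label{le:clt}
Let $f$ be deterministic and independent of $\eps$, with
$\sup_{s\le T}\|f_s\|_{H^1}<\infty$. Then $I_T(f)$ converges in law to a
centered Gaussian variable with variance
$\nu^2\int_0^T\|f_s\|_{L^2}^2\,\dd s$.
\end{lemma}

\begin{proof}
Fix $\lambda\in\R$ and set
\[
v_s=\nu^2\|f_s\|_{L^2}^2,\qquad
\cE_t=\exp\Big(i\lambda I_t(f)+\frac{\lambda^2}2\int_0^tv_s\,\dd s\Big).
\]
It suffices to show that $\E\,\cE_T\to1$. We have $|\cE_t|\le C$, and
Lemma~\ref{le:moment} gives $\|\cE_t-\cE_s\|_2\le C|t-s|^{1/2}$. By It\^o's
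formula,
\[
\E\,\cE_T-1=-\frac{\lambda^2}2\int_0^T
\E\big[\cE_s\,(V_s(f_s)-v_s)\big]\,\dd s .
\]
Let $t_j=jT/n$, and replace $\cE_s$ by $\cE_{t_j}$ for $s\in[t_j,t_{j+1})$. By
\eqref{eq:holder} and Lemma~\ref{le:moment}, the error is at most
$Cn^{-\kappa/2}$. Then Lemma~\ref{le:bracket} shows that, up to a further error
$C(\gamma^2+\eps^2)$, the time integral equals
\[
\sum_{j=0}^{n-1}\int_{t_j}^{t_{j+1}}\!\!\int f_s(y)^2\,
\E\big[\cE_{t_j}\big(\sigma^2(u(s,y))-\nu^2\big)\big]\,\dd y\,\dd s .
\]
Each term tends to zero by Proposition~\ref{pr:average}. Let $\eps\to0$ and
then $n\to\infty$.
\end{proof}

By \eqref{eq:mild} and the stochastic Fubini theorem, for $t\in[0,T]$,
\begin{equation}\label{eq:X}
X^{\eps,t}(g)=\beta I_T(f^t),\qquad f^t_s=\1_{\{s\le t\}}\,G_{t-s}*g .
\end{equation}
Since $\|f^t_s\|_{H^1}\le\|g\|_{H^1}$, Theorem~\ref{thm:main} is the case
$f=f^T$ of Lemma~\ref{le:clt}. It remains to prove the proposition.

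\begin{proof}[Proof of Proposition~\ref{pr:average}]
The integral is linear in $\psi$ and in $\Theta$, and it is bounded by
$C\|\psi\|_{L^1}\|\Theta\|_\infty$. We may therefore assume that $\psi$ is a
continuous probability density with compact support in $(t_0,T)\times\R^2$, and
that $1\le\Theta\le2$. Dividing $\Theta$ by its mean, we arrange instead that
$0\le\Theta\le2$ and $\E\Theta=1$.

For $z=(t,x)$, the process
\[
M^z(q)=u_{\eps^q}(z),\qquad q\in[0,2],
\]
is a continuous martingale for the filtration $(\filt_{t-\eps^q})_q$. Its law
under $\Theta\,\dd\mathbb P$ is measurable in $z$, by \eqref{eq:shift}. Define a
probability measure $\mu^\eps$ on $C([0,2])$ by
\[
\mu^\eps[F]=\int\psi(z)\,\E[\Theta F(M^z)]\,\dd z ,
\]
and let $N$ be the coordinate process. By \eqref{eq:end} and
Lemma~\ref{le:moment},
\begin{equation}\label{eq:terminal}
\E\big|\sigma^2(u(z))-\sigma^2(M^z(2))\big|\le C\gamma .
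\end{equation}
So our goal is to show that $\mu^\eps[\sigma^2(N(2))]\to\nu^2$.

\smallskip
\emph{Step 1: compactness.}
From \eqref{eq:scale} and $u_{T+1}=1$ we get, uniformly in $z$,
\[
\|M^z(q)-M^z(q')\|_p^2\le C|q-q'|,\qquad \|M^z(0)-1\|_p^2\le C\gamma^2 .
\]
Since $\Theta\le2$, the same bounds hold for $N$ under $\mu^\eps$, and the
family $(\mu^\eps)$ is tight. Let $\mu$ be its limit along some sequence
$\eps\to0$. Then $N(0)=1$ holds $\mu$-almost surely. Because $p>2$, we also
have $\mu^\eps[F]\to\mu[F]$ for every continuous $F$ that is bounded by
$C(1+N(q)^2+N(2)^2)$ for some $q$.

Fix $q\in(0,2)$ and $a_1,\dots,a_k\in(0,q]$. Let $\Phi(N)$ be a bounded
Lipschitz function of $(N(a_1),\dots,N(a_k))$. For small $\eps$ we have
$t-\eps^q>t_0$ on the support of $\psi$, and then $\Theta\,\Phi(M^z)$ is
$\filt_{t-\eps^q}$-measurable. Hence $\mu^\eps[\Phi\cdot(N(2)-N(q))]=0$.
Passing to the limit, we see that $N$ is a square-integrable martingale under
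$\mu$.

\smallskip
\emph{Step 2: the quadratic variation.}
For $z$ in the support of $\psi$,
\[
\langle M^z\rangle_2-\langle M^z\rangle_q
=\gamma^2\int_{\eps^2}^{\eps^q}V_{t-r}(G_r(x-\cdot))\,\dd r .
\]
By Lemma~\ref{le:bracket} and \eqref{eq:heat}, this equals
\[
\gamma^2\int_{\eps^2}^{\eps^q}\!\!\int G_{r/2}(y)\,\sigma^2(u(t-r,x-y))
\,\dd y\,\frac{\dd r}{4\pi r}
\]
up to an error whose $L^1(\Omega)$ norm is at most
$C\gamma^2\int_{\eps^2}^1(\gamma^2r^{-1}+\eps^2r^{-2})\,\dd r\le C\gamma^2$.
Substitute $r=\eps^b$ and rescale $y$ by $\eps^{b/2}$. Using again that
$\Theta\,\Phi(M^z)$ is $\filt_{t-\eps^q}$-measurable, we find
\begin{equation}\label{eq:qv}
\mu^\eps\big[\Phi\cdot(N(2)-N(q))^2\big]
=c\int_q^2\!\int G_{1/2}(y)\,A^\eps(\eps^b,\eps^{b/2}y)\,\dd y\,\dd b
+O(\gamma^2),
\end{equation}
where, for a space-time shift $w$,
\[
A^\eps(w)=\int\psi(z)\,\E\big[\Theta\,\Phi(M^z)\,\sigma^2(u(z-w))\big]\,\dd z .
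\]

\smallskip
\emph{Step 3: translating the base point.}
Fix $b\in(q,2)$ and $y\in\R^2$, and let $w=(\eps^b,\eps^{b/2}y)$. The change of
variables $z\mapsto z+w$ gives
\[
A^\eps(w)=\int\psi(z+w)\,
\E\big[\Theta\,\Phi(M^{z+w})\,\sigma^2(u(z))\big]\,\dd z .
\]
Where $\psi(z+w)\ne0$, both $z$ and $z+w$ lie in $[0,T]\times\R^2$. Since
$a_i\le q<b$, the bound \eqref{eq:shift} shows that at all such points
\[
\|\Phi(M^{z+w})-\Phi(M^z)\|_2^2\le C\gamma^2(1+|y|^2).
\]
We replace first $\Phi(M^{z+w})$ by $\Phi(M^z)$, using \eqref{eq:holder}, and
then $\psi(z+w)$ by $\psi(z)$. This gives
\[
|A^\eps(w)-A^\eps(0)|
\le C\big(\gamma^2(1+|y|^2)\big)^{\kappa/2}+C\|\psi(\cdot+w)-\psi\|_{L^1}
\longrightarrow0 .
\]

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:terminal} and Step 1, $A^\eps(0)\to\mu[\Phi\cdot\sigma^2(N(2))]$.
Also $|A^\eps(w)|\le C$ for all the shifts that occur in \eqref{eq:qv}.
Dominated convergence in \eqref{eq:qv} therefore yields
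\[
\mu\big[\Phi\cdot(N(2)-N(q))^2\big]
=c\,(2-q)\,\mu\big[\Phi\cdot\sigma^2(N(2))\big].
\]
As $q$ and $\Phi$ are arbitrary, this is \eqref{eq:varid}.
Lemma~\ref{le:fbsde} now gives $\mu[\sigma^2(N(2))]=\nu^2$. This holds for every
subsequential limit $\mu$, so $\mu^\eps[\sigma^2(N(2))]\to\nu^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:functional}}\label{s:functional}

Let $t_1,\dots,t_k\in[0,T]$ and $\lambda_1,\dots,\lambda_k\in\R$. By
\eqref{eq:X} and Lemma~\ref{le:clt} with $f=\sum_j\lambda_jf^{t_j}$, the sum
$\sum_j\lambda_jX^{\eps,t_j}(g)$ converges in law to
\[
\beta\nu\int_0^T\!\int f_s(y)\,\dd W(s,y)=\sum_j\lambda_jX^{t_j}(g).
\]
Hence the finite-dimensional distributions converge.

For tightness, Plancherel's theorem gives
$\|G_\delta*g-g\|_{L^2}^2\le\delta\|\nabla g\|_{L^2}^2$. So for
$0\le t'<t\le T$, Lemma~\ref{le:moment} implies
\begin{align*}
\|X^{\eps,t}(g)-X^{\eps,t'}(g)\|_p^2
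&\le C\int_0^T\|f^t_s-f^{t'}_s\|_{L^2}^2\,\dd s\\
&\le C(t-t')\big(\|g\|_{L^2}^2+T\|\nabla g\|_{L^2}^2\big).
\end{align*}
Since $X^{\eps,0}(g)=0$ and $p>2$, Kolmogorov's criterion completes the
proof. \qed

\end{document}
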